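\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\cay}{Cay}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{Cops and robbers on abelian Cayley graphs: between $\sqrt{n/3}$ and $\sqrt{n/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a connected undirected Cayley graph on an abelian group of order $n$ has cop number at most $\sqrt{n/2}+O(1)$, which improves the bound of about $0.9424\sqrt n+\frac72$ due to Bradshaw, Hosseini and Turcotte. Our bound also holds for centrally symmetric abelian Cayley digraphs, where it is best possible up to the additive constant. The same authors conjectured that $\frac12\sqrt n+O(1)$ cops suffice in the undirected case. We disprove this conjecture with circulant graphs of cop number greater than $\sqrt{n/3}$, and we prove that it is true and sharp for bipartite abelian Cayley graphs.
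\end{abstract}

\maketitle

\section{Introduction}

Cops and robbers is a pursuit game played with full information on a finite connected graph, or a finite strongly connected digraph, $\Gamma$. A team of cops is placed on the vertices, and then a robber picks a vertex. The two sides move alternately, beginning with the cops. On a side's turn, each of its members either follows an edge, respecting its direction if it has one, or stays in place. The cops win if one of them ever occupies the robber's vertex. The \emph{cop number} $c(\Gamma)$ is the size of the smallest team that can force a win.

The game goes back to Quilliot \cite{Quilliot} and to Nowakowski and Winkler \cite{NW}, and the cop number to Aigner and Fromme \cite{AF}. Much of the work on it is driven by Meyniel's conjecture, recorded in \cite{FranklGirth}, that $O(\sqrt n)$ cops suffice on every connected graph with $n$ vertices. See \cite{BB} for a survey and \cite{Erde} for a recent proof of the weak form of the conjecture.

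For Cayley graphs and digraphs on abelian groups, Frankl \cite{FranklCayley} and Hamidoune \cite{Hamidoune} bounded the cop number in terms of the degree. Bradshaw \cite{Bradshaw} proved Meyniel's conjecture for undirected abelian Cayley graphs, with the bound $7\sqrt n$. Bradshaw, Hosseini and Turcotte \cite{BHT} lowered this to about $0.9424\sqrt n+\frac72$, and they proved a bound of about $1.3328\sqrt n+2$ for digraphs. In the other direction, Hasiri and Shinkar \cite{HS} found undirected examples with cop number $\sqrt{n/5}+1$, and examples with cop number $\lceil\frac12\sqrt n\rceil$ appear in \cite{BHT}. It is conjectured in \cite[Section 6]{BHT} that $\frac12\sqrt n+O(1)$ cops suffice on every undirected abelian Cayley graph.

In this paper we prove that every undirected abelian Cayley graph $\Gamma$ of sufficiently large order $n$ satisfies
$$c(\Gamma)<\sqrt{n/2}+\tfrac54\approx 0.7071\sqrt n+\tfrac54,\qquad\text{and}\qquad c(\Gamma)<\tfrac12\sqrt n+\tfrac74\ \text{ if $\Gamma$ is bipartite.}$$
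The integer part of the second bound is attained for infinitely many $n$. The first bound holds more generally for abelian Cayley digraphs whose set of moves is symmetric about some point, and in that class it is best possible up to the additive constant. We also show that the conjecture of \cite{BHT} is false, even for cyclic groups: the coefficient of $\sqrt n$ for undirected graphs cannot be smaller than $1/\sqrt3\approx0.5774$. We do not determine the optimal coefficient for undirected graphs in general. However, we show that any coefficient below $1/\sqrt2$ would improve the sphere-packing bound for binary linear codes of minimum distance five by a constant factor.

The paper is organized as follows. In Section \ref{sec:strategy} we set up a recursive strategy and deduce the bound $\sqrt{2n/e}+\frac32\approx0.8578\sqrt n+\frac32$, valid for every $n$. In Section \ref{sec:small} we use an exchange argument to treat generating sets of size at most about $1.04\sqrt{2n}$. In Section \ref{sec:large} we treat larger generating sets with a hypergraph colouring theorem, and we prove the main result. Section \ref{sec:constructions} contains the constructions. In Section \ref{sec:stability} we describe the undirected graphs that could come close to our upper bound, and in Section \ref{sec:further} we discuss what remains open.

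\section{Notation and the guarding strategy}\label{sec:strategy}

All groups are finite and abelian, and logarithms are natural. Given a generating set $S$ of a group $G$ with $0\notin S$, the digraph $\cay(G,S)$ has vertex set $G$ and an arc from $u$ to $v$ whenever $v-u\in S$. It is regarded as an undirected graph when $S=-S$. Since staying in place is allowed, it is convenient to work with the set $M=S\cup\{0\}$. A player who goes from $v$ to $v+a$ is said to \emph{play} $a$.

\begin{defn}
A \emph{moveset} of $G$ is a generating set $M$ containing $0$. The moveset $M$ and the digraph $\cay(G,M\setminus\{0\})$ are \emph{centrally symmetric} if $M=z-M$ for some $z\in G$.
\end{defn}

Undirected Cayley graphs are centrally symmetric, with $z=0$. As in \cite{BHT}, we consider a game in which the robber has only some of the moves available.

\begin{defn}
Let $M$ be a moveset of $G$ and let $\emptyset\ne T\subseteq M$. In each round of the \emph{restricted game}, the robber plays an element of $T$, and then each cop plays an element of $M$. The cops win if some cop is on the robber's vertex, either initially or at the end of a round. We let $f(G,M,T)$ be the least number of cops that can force a win from every initial position. We put $f(G,M,\emptyset)=0$ and $f(G,M)=f(G,M,M)$.
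\end{defn}

Clearly $c(\cay(G,M\setminus\{0\}))\le f(G,M)$, and $f(G,M,T)$ is monotone in $T$. For a subgroup $K$ of $G$, the notation $f(G/K,M,T)$ refers to the images of $M$ and $T$ in $G/K$. The image of a centrally symmetric moveset is again a centrally symmetric moveset.

The next lemma records the strategy of Frankl \cite{FranklCayley} and Hamidoune \cite{Hamidoune}, which is also the basis of \cite{Bradshaw,BHT}. It says that one cop can guard all of the moves in a translate of $M$.

\begin{lem}\label{lem:guard}
Let $M$ be a moveset of $G$, let $T\subseteq M$, and let $k\in G$. Then
$$f(G,M,T)\le\max\bigl\{f(G/\langle k\rangle,M,T),\ 1+f(G,M,T\setminus(M+k))\bigr\}.$$
\end{lem}

\begin{proof}
We may assume that $T\neq\emptyset$. Let $T'=T\setminus(M+k)$, and let $p$ be the right-hand side. The $p$ cops first follow a winning strategy in $G/\langle k\rangle$. This brings some cop $C$ to a vertex $r+\gamma k$, where $r$ is the robber's vertex and $\gamma\ge0$ is an integer.

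From then on there are two kinds of rounds. If the robber plays $a\in M+k$, then $C$ plays $a-k$, which lowers $\gamma$ by one, and the other cops play $a$. If the robber plays $a\in T'$, then $C$ plays $a$, which preserves $\gamma$, and the other $p-1$ cops answer according to a winning strategy against a robber restricted to $T'$. A round of the first kind translates the robber and these $p-1$ cops by the same element, so it does not disturb their strategy. An infinite play would contain either $\gamma$ rounds of the first kind or infinitely many of the second, and both lead to capture.
\end{proof}

We first apply the lemma greedily, finding $k$ by averaging as in \cite{Bradshaw,BHT}. The difference is that we keep track of the density $|M|/|G|$. The density cannot decrease in a quotient, so the first term in Lemma \ref{lem:guard} causes no loss. For $0<\delta\le1$ and $x\ge0$, let
$$g_\delta(x)=\int_0^x\frac{dy}{\max\{2,\delta y\}}=
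\begin{cases}
x/2 & x\le 2/\delta,\\
\bigl(1+\log(\delta x/2)\bigr)/\delta & x\ge 2/\delta.
\end{cases}$$

\begin{lem}\label{lem:greedy}
Let $M$ be a centrally symmetric moveset of $G$, let $0<\delta\le|M|/|G|$, and let $T\subseteq M$ have $t\ge1$ elements. Then $f(G,M,T)\le g_\delta(t-1)+\frac32$.
\end{lem}

\begin{proof}
We use induction on $|G|+t$. If $T=\{a\}$, then in each round a cop can change his difference with the robber by any element of $M-a$. This set generates $G$, so one cop wins.

Let $t\ge2$. For every $k\ne0$, the induction hypothesis gives $f(G/\langle k\rangle,M,T)\le g_\delta(t-1)+\frac32$. By Lemma \ref{lem:guard}, it is enough to find $k\ne0$ such that
\begin{equation}\label{eq:step}
1+f(G,M,T\setminus(M+k))\le g_\delta(t-1)+\tfrac32.
\end{equation}
If $T=\{a,b\}$, we take $k=a-b$. Then $a\in M+k$, so the left-hand side is at most $2=g_\delta(1)+\frac32$.

Suppose that $t\ge3$, and choose $k\ne0$ to maximize $h=|T\cap(M+k)|$. Write $M=z-M$. There are distinct $a,b\in T$ with $a+b\ne z$, and both lie in $M+(a+b-z)$, so $h\ge2$. Moreover,
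$$\sum_{k'\ne0}|T\cap(M+k')|=t(|M|-1)\ge(t-1)|M|,$$
so $h\ge\delta(t-1)$. If $h=t$, then \eqref{eq:step} is clear. Otherwise
$$g_\delta(t-1)-g_\delta(t-h-1)\ge\frac{h}{\max\{2,\delta(t-1)\}}\ge1,$$
and \eqref{eq:step} follows from the induction hypothesis.
\end{proof}

\begin{coro}\label{cor:basic}
Let $M$ be a centrally symmetric moveset of a group $G$ of order $n$, and let $T\subseteq M$.
\begin{enumerate}
\item $f(G,M,T)\le\min\{|T|,\frac12|T|+1\}$.
\item If $|M|=\mu\sqrt{2n}$ with $\mu\ge1$, then $f(G,M)\le\frac{1+2\log\mu}{\mu}\sqrt{n/2}+\frac32$.
\item $f(G,M)\le\sqrt{2n/e}+\frac32$.
\end{enumerate}
\end{coro}

\begin{proof}
Take $\delta=|M|/n$ in Lemma \ref{lem:greedy}. Part (1) holds because $g_\delta(x)\le x/2$ and $f$ is an integer. Part (2) is obtained by evaluating $g_\delta(|M|)$. The function $(1+2\log\mu)/\mu$ has maximum value $2/\sqrt e$, attained at $\mu=\sqrt e$. Hence (3) follows from (2) if $|M|\ge\sqrt{2n}$, and from (1) otherwise.
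\end{proof}

Part (1) is essentially Frankl's bound \cite{FranklCayley}. Part (3) already improves the undirected bound of \cite{BHT} for every $n$. The coefficient $\sqrt{2/e}$ was obtained there when $n$ is coprime to $6$.

Suppose now that $S=-S$ and that $\cay(G,S)$ is bipartite. The sums of an even number of elements of $S$ form a subgroup $H$ of index two, disjoint from $S$, which we call the \emph{even subgroup}. Fix $a\in S$. The set $S-a$ lies in $H$ and contains $0$. Its differences form the set $S+S$, which generates $H$, and we have $S-a=-2a-(S-a)$. Thus $S-a$ is a centrally symmetric moveset of $H$.

\begin{lem}\label{lem:bip}
In this situation, $f(G,S\cup\{0\})\le1+f(H,S-a)$.
\end{lem}

\begin{proof}
One cop copies each nonzero move of the robber, and steps along a shortest path towards the robber whenever the robber plays $0$. The robber can therefore play $0$ only finitely often.

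In the first round, each of the other $f(H,S-a)$ cops plays $0$ or $a$, so that his difference with the robber lies in $H$. These cops then simulate a winning strategy for the game on $H$ that starts with the same differences. They answer $0$ by $0$. If the robber plays $b\in S$, they read this as the move $b-a$, and a cop whose prescribed answer is $b'-a$ plays $b'$. His difference with the robber changes by $b'-b$ in both games, so a capture in the simulation is a capture in $G$.
\end{proof}

The following notation lets us prove our two upper bounds together.

\begin{defn}\label{def:cases}
We consider a moveset $M$ of $G$ in one of two cases.
\begin{itemize}
\item In the \emph{general case}, $M$ is centrally symmetric, and we put $H=G$ and $A=M$.
\item In the \emph{bipartite case}, $M=S\cup\{0\}$ with $\cay(G,S)$ undirected and bipartite, $H$ is the even subgroup, and $A=S$.
\end{itemize}
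In both cases we write $N=|H|$, $s=|A|$ and $\rho=\sqrt{N/2}$.
\end{defn}

In both cases $A-A\subseteq H$, and $A=z-A$ for some $z$. Our goal is to prove that $f(G,M)\le\rho+O(1)$. Corollary \ref{cor:basic} shows that far fewer than $\rho$ cops are needed in the relevant quotients, so a moderate number of guards can be placed wherever we like.

\begin{lem}\label{lem:several}
In either case, if $k_1,\dots,k_j\in H\setminus\{0\}$ and $T=M\setminus\bigcup_{i=1}^j(M+k_i)$, then
$$f(G,M)\le j+\max\{0.86\rho+3,\ f(G,M,T)\}.$$
\end{lem}

\begin{proof}
Let $k\in H\setminus\{0\}$, so that $|H/\langle k\rangle|\le N/2$. In the bipartite case, the Cayley graph on $G/\langle k\rangle$ is bipartite with even subgroup $H/\langle k\rangle$. By Corollary \ref{cor:basic}(3) and Lemma \ref{lem:bip}, in either case
$$f(G/\langle k\rangle,M)\le\sqrt{N/e}+\tfrac52\le0.86\rho+3.$$
Now apply Lemma \ref{lem:guard} to $k_1,\dots,k_j$ in turn.
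\end{proof}

\section{Upper bound for small generating sets}\label{sec:small}

Throughout this section we use the notation of Definition \ref{def:cases}. Guarding the moves in pairs takes about $s/2$ cops, which is too many once $s$ exceeds $2\rho=\sqrt{2N}$. Each cop who guards three moves saves half a cop, so we look for about $s-2\rho$ such cops.

\begin{defn}
A \emph{triple} is a three-element subset of $A\cap(A+k)$ for some $k\in H\setminus\{0\}$. We let $\nu$ be the largest number of pairwise disjoint triples.
\end{defn}

\begin{lem}\label{lem:triples}
We have $(s-\nu)(s-1)\le2(N-1)+20\nu^2$.
\end{lem}

\begin{proof}
Let $U$ be the union of $\nu$ disjoint triples. Let $\mathcal F$ be a maximal family of disjoint triples, each having exactly one element in $U$. By the definition of $\nu$, we have $|\mathcal F|\le\nu$. Let $U'$ be the set of elements of $U$ covered by $\mathcal F$, and let $W$ be the union of $U$ and all members of $\mathcal F$. Then
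$$|U'|\le\nu,\qquad |W\setminus U'|\le4\nu,\qquad |W|\le5\nu.$$
Let $P$ be the set of ordered pairs $(a,b)\in A^2$ such that $a\notin U'$, $a+b\ne z$, and at least one of $a,b$ is outside $W$. For each $a\in A$, exactly one $b\in A$ satisfies $a+b=z$. Hence
$$|P|\ge(s-\nu)(s-1)-20\nu^2.$$

To a pair $(a,b)\in P$ we assign the element $k=a-(z-b)\in H\setminus\{0\}$. Both $a$ and $b$ lie in $A\cap(A+k)$. It suffices to show that no $k$ is assigned to three pairs, since then $|P|\le2(N-1)$.

Suppose that $k$ is assigned to three pairs. These pairs have the same sum. Their first coordinates are therefore distinct, and they give at least two different sets $\{a,b\}$, which are disjoint. Each of these sets has an element outside $W$, so there are distinct $p,p'\in A\cap(A+k)$ outside $W$. One of the three first coordinates, say $v$, differs from both $p$ and $p'$. Then $\{p,p',v\}$ is a triple, and $v\notin U'$. If $v\notin U$, this triple is disjoint from $U$, contrary to the definition of $\nu$. If $v\in U$, it can be added to $\mathcal F$, contrary to the maximality of $\mathcal F$.
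\end{proof}

\begin{prop}\label{prop:small}
Suppose that $N$ is sufficiently large, $s\le2.08\rho$, and $f(G,M)>0.9999\rho$. Then
\begin{equation}\label{eq:small}
f(G,M)\le\frac{|M|-\nu}{2}+1\qquad\text{and}\qquad(s-\nu)(s-\nu-1)+\frac{4\nu s}{25}\le2(N-1).
\end{equation}
\end{prop}

\begin{proof}
Let $j=\min\{\nu,\lceil s/25\rceil\}$, so that $j\le0.0832\rho+1$. Choose $j$ disjoint triples, and apply Lemma \ref{lem:several} to corresponding elements $k_1,\dots,k_j$. At most $|M|-3j$ moves remain, so Corollary \ref{cor:basic}(1) gives
$$f(G,M)\le\max\Bigl\{0.9432\rho+4,\ \frac{|M|-j}{2}+1\Bigr\}.$$
For large $N$ the first term is less than $0.9999\rho$, so $f(G,M)\le\frac12(|M|-j)+1$. If $\nu>s/25$, then $j\ge s/25$. As $|M|\le s+1$, this gives
$$f(G,M)\le\tfrac{12}{25}s+\tfrac32\le0.9984\rho+\tfrac32,$$
a contradiction for large $N$. Thus $j=\nu\le s/25$, which proves the first inequality.

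Lemma \ref{lem:triples} can be rewritten as
$$(s-\nu)(s-\nu-1)+\nu(s-21\nu)\le2(N-1).$$
Since $s-21\nu\ge4s/25$, the second inequality follows.
\end{proof}

\section{Upper bound for arbitrary generating sets}\label{sec:large}

We now show that fewer than $\rho$ cops suffice when $s\ge2.08\rho$. Let $T$ be a set of $t$ moves in a group of order $n$. Each element of $T$ lies in exactly $t-1$ of the $n-1$ sets $T\cap(T+k)$ with $k\ne0$, so one can hope to cover $T$ with about $n/t$ of these sets. When the sets have bounded size, we achieve this with the following consequence of Kahn's extension of the Pippenger--Spencer theorem \cite{PS}. See also \cite[Section 2.1]{KKKMO}.

\begin{thm}\cite{Kahn}\label{thm:kahn}
For every positive integer $\ell$ and every $\eps>0$, there exists $\beta>0$ with the following property. If a hypergraph has edges of size at most $\ell$ and maximum degree at most $D$, and any two distinct vertices lie in at most $\beta D$ common edges, then its edges can be partitioned into at most $(1+\eps)D$ matchings.
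\end{thm}

\begin{lem}\label{lem:cover}
For every positive integer $L$ and every $\eps>0$, there exists $t_0$ with the following property. Let $T$ be a set of $t\ge t_0$ elements in a group $G$ of order $n$, and suppose that $E_k=T\cap(T+k)$ has at most $L$ elements for every $k\ne0$. Then there are sets $I\subseteq G\setminus\{0\}$ and $R\subseteq T$ such that
$$T=R\cup\bigcup_{k\in I}E_k\qquad\text{and}\qquad|I|+|R|\le\frac nt+\eps t+1.$$
\end{lem}

\begin{proof}
Form a hypergraph with an edge $E_k\cup\{v_k\}$ for each $k\ne0$ such that $E_k\ne\emptyset$. Here the $v_k$ are distinct new vertices, added only to make the edges distinct. Every element of $T$ has degree $t-1$. If distinct $a,b\in T$ both lie in $E_k$, then $a-k\in E_{a-b}$, so there are at most $L$ such values of $k$. For large $t$, Theorem \ref{thm:kahn} with $\ell=L+1$ and $D=t$ therefore partitions the edges into at most $(1+\eps)t$ matchings.

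Give the edge indexed by $k$ the weight $|E_k|-1\ge0$. The total weight $X$ satisfies $t(t-1)-n\le X\le t^2$. Some matching, with index set $I$, thus has weight at least
$$\frac{X}{(1+\eps)t}\ge\frac Xt-\eps t\ge t-1-\frac nt-\eps t.$$
Let $R$ be the set of elements of $T$ not covered by this matching. Then $|I|+|R|$ equals $t$ minus the weight of the matching, and the result follows.
\end{proof}

This cover uses too many guards for Lemma \ref{lem:several} to be useful. To bring them into position, we observe that a quotient by a small subgroup sends few of the elements of $I$ to zero, while a quotient by a large subgroup needs few cops.

\begin{lem}\label{lem:position}
Let $M$ be a centrally symmetric moveset of a group $G$ of order $n$. Let $L\ge1$, $I\subseteq G$ and $R\subseteq M$. For each $k\in I$, let $E_k\subseteq M\cap(M+k)$ have at most $L$ elements. Then
$$f\Bigl(G,M,R\cup\bigcup_{k\in I}E_k\Bigr)\le|I|+|R|+Ln^{1/3}+2.$$
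\end{lem}

\begin{proof}
For $J\subseteq I$, let $T_J=R\cup\bigcup_{k\in J}E_k$. We prove that
$$f(G/K,M,T_J)\le|J|+|R|+Ln^{1/3}+2$$
for every $J\subseteq I$ and every subgroup $K$, by induction on $|J|+|G/K|$. There are three cases.
\begin{enumerate}
\item If $|K|\ge n^{1/3}$, then $|G/K|\le n^{2/3}$, and Corollary \ref{cor:basic}(3) gives $f(G/K,M,T_J)\le n^{1/3}+2$.
\item If $|K|<n^{1/3}$ and $J\subseteq K$, then Corollary \ref{cor:basic}(1) gives $f(G/K,M,T_J)\le|T_J|\le|R|+Ln^{1/3}$.
\item Otherwise there exists $k\in J\setminus K$. Since $E_k\subseteq M+k$, Lemma \ref{lem:guard} applied in $G/K$ gives
$$f(G/K,M,T_J)\le\max\bigl\{f(G/(K+\langle k\rangle),M,T_J),\ 1+f(G/K,M,T_{J\setminus\{k\}})\bigr\},$$
and the induction hypothesis applies to both terms.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{prop:large}
In either case of Definition \ref{def:cases}, if $N$ is sufficiently large and $s\ge2.08\rho$, then $f(G,M)\le0.9999\rho$.
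\end{prop}

\begin{proof}
We prove that $f(G,M)\le0.9998\rho$ in the general case. The bipartite case then follows from Lemma \ref{lem:bip}. We have $|G|=N=2\rho^2$ and $|M|=2\mu\rho$ for some $\mu\ge1.04$. If $\mu\ge4$, then Corollary \ref{cor:basic}(2) gives
$$f(G,M)\le\frac{1+2\log4}{4}\rho+\frac32<0.95\rho+\frac32.$$
We may therefore assume that $|M|\le8\rho$.

Let $L=10^5$ and $\eps=10^{-5}$. Start with $T=M$. As long as some $k\ne0$ satisfies $|T\cap(M+k)|>L$, delete the elements of $M+k$ from $T$. This process stops after $j\le8\rho/L=0.00008\rho$ steps. The final set $T$, of size $t$ say, satisfies $|T\cap(T+k)|\le L$ for all $k\ne0$. We claim that $f(G,M,T)\le0.9997\rho$ when $N$ is large.
\begin{enumerate}
\item If $t\le2.0008\rho$, we use Lemma \ref{lem:greedy} with $\delta=1.04/\rho\le|M|/N$. It gives
$$f(G,M,T)\le g_\delta(2.0008\rho)+\frac32=\frac{1+\log(1.04\cdot1.0004)}{1.04}\,\rho+\frac32<0.99964\rho+\frac32.$$
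\item If $t>2.0008\rho$, we use Lemmas \ref{lem:cover} and \ref{lem:position}. As $t\le8\rho$, they give
$$f(G,M,T)\le\frac Nt+\eps t+LN^{1/3}+3\le\Bigl(\frac1{1.0004}+0.00008\Bigr)\rho+LN^{1/3}+3\le0.99969\rho+O(\rho^{2/3}).$$
\end{enumerate}
This proves the claim. By Lemma \ref{lem:several}, $f(G,M)\le j+0.9997\rho\le0.9998\rho$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
There exists $n_0$ such that the following holds for every abelian group $G$ of order $n\ge n_0$ and every generating set $S$ of $G$ with $0\notin S$.
\begin{enumerate}
\item If $\cay(G,S)$ is undirected, or more generally centrally symmetric, then $c(\cay(G,S))<\sqrt{n/2}+\frac54$.
\item If $\cay(G,S)$ is undirected and bipartite, then $c(\cay(G,S))<\frac12\sqrt n+\frac74$.
\end{enumerate}
In particular, the respective bounds $\sqrt{n/2}+O(1)$ and $\frac12\sqrt n+O(1)$ hold for all $n$.
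\end{thm}

\begin{proof}
Let $M=S\cup\{0\}$. We use the general case of Definition \ref{def:cases} for (1), where $\rho=\sqrt{n/2}$ and $|M|=s$. We use the bipartite case for (2), where $\rho=\frac12\sqrt n$ and $|M|=s+1$.

We may assume that $f(G,M)>0.9999\rho$. Then $s<2.08\rho$ by Proposition \ref{prop:large}, so \eqref{eq:small} holds by Proposition \ref{prop:small}. The second inequality in \eqref{eq:small} gives $(s-\nu-\frac12)^2<2N$, and hence $s-\nu<2\rho+\frac12$. The first inequality then gives
$$c(\cay(G,S))\le f(G,M)<\rho+\frac54+\frac{|M|-s}{2}.\qedhere$$
\end{proof}

\section{Constructions with large cop number}\label{sec:constructions}

In this section we disprove the conjecture of \cite{BHT} for undirected graphs, and we show that both parts of Theorem \ref{thm:main} are sharp for the classes in which they are stated. We use a standard evasion argument; compare \cite{AF,FranklCayley,HS,BHT}.

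\begin{lem}\label{lem:evade}
Let $M$ be a moveset of $G$, and let $B\subseteq M$ satisfy $|B\cap(M+k)|\le2$ for every $k\ne0$. Then $c(\cay(G,M\setminus\{0\}))\ge\frac12|B|$.
\end{lem}

\begin{proof}
Suppose that there are fewer than $\frac12|B|$ cops, and let $v$ be a vertex with no cop. A cop at $v+k$ can be at $v+b$ after one move only if $b\in M+k$. Hence some vertex of $v+B$ is neither occupied by a cop nor reachable by a cop in one move. The robber starts at such a vertex, and after each turn of the cops he applies the same argument to his current vertex.
\end{proof}

Suppose that $M=-M$. Then $|M\cap(M+k)|$ is the number of ordered pairs of elements of $M$ with sum $k$. If this number is at most two for all $k\ne0$, and $|M|$ is odd, then Lemma \ref{lem:evade} and Corollary \ref{cor:basic}(1) give
\begin{equation}\label{eq:exact}
c(\cay(G,M\setminus\{0\}))=\frac{|M|+1}{2}.
\end{equation}

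A subset $D$ of a group is a \emph{Sidon set} if the sum $a+b$ of two of its elements determines the multiset $\{a,b\}$. Hasiri and Shinkar \cite{HS} use the generators $\pm(1,a)$ of $\Z_5\times\F_p^2$, where $a$ ranges over a parabola. The factor $\Z_5$ can be replaced by $\Z_3$ if the Sidon set is chosen so that no triangles appear. Sets of the same asymptotic size are known in coding theory, from the lattice packings of Lee spheres of radius two with density tending to $2/3$ due to Xiao and Zhou \cite{XZ}.

\begin{lem}\label{lem:z3}
Let $q\ge9$, and let $D$ be a Sidon set of size $q-1$ in a group $K$ of order at most $q^2$. Suppose that no three elements of $D$, not necessarily distinct, have sum $0$. Then $S=\{\pm(1,a):a\in D\}$ generates $G=\Z_3\times K$, and $c(\cay(G,S))=q$.
\end{lem}

\begin{proof}
Let $M=S\cup\{0\}$, so that $|M|=2q-1$. We count the ordered representations of an element $k\ne0$ as a sum of two elements of $M$.

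If $k$ has first coordinate $0$, the summands are $(1,a)$ and $-(1,b)$ with $a\ne b$. The Sidon property shows that $a-b$ determines $a$ and $b$, so there are at most two representations. If $k$ has first coordinate $2$, the summands are either $(1,a)$ and $(1,b)$, or $0$ and $-(1,d)$. Each type gives at most two representations, and the two types cannot both occur because $a+b+d\ne0$. The case of first coordinate $1$ follows by negation.

Consequently $|M+M|\ge1+\frac12|M|(|M|-1)=2q^2-3q+2>\frac32q^2\ge\frac12|G|$. Thus $M$ generates $G$, and \eqref{eq:exact} applies.
\end{proof}

\begin{thm}\label{thm:counter}
There are connected undirected Cayley graphs with the following parameters.
\begin{enumerate}
\item For each prime $q\ge11$ with $q\equiv2\pmod3$, a Cayley graph on an abelian group of order $n=3q^2$ with cop number $q=\sqrt{n/3}$.
\item For each power $q\ge9$ of $3$, a Cayley graph on the cyclic group of order $n=3(q^2-1)$ with cop number $q=\sqrt{n/3+1}$.
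\end{enumerate}
In particular, the cop number of undirected abelian Cayley graphs is not bounded by $\frac12\sqrt n+O(1)$.
\end{thm}

\begin{proof}
We verify the hypotheses of Lemma \ref{lem:z3}.

(1) Let $K=\F_q^2$ and $D=\{(x,x^2):x\in\F_q^*\}$. As $q$ is odd, $x+y$ and $x^2+y^2$ determine $\{x,y\}$, so $D$ is a Sidon set. If nonzero $x,y,w$ satisfy $x+y+w=x^2+y^2+w^2=0$, then $x^2+xy+y^2=0$. Thus $x/y$ has order $3$ in $\F_q^*$, which is impossible.

(2) Let $\eta$ be a nonsquare in $\F_q$, and let $\theta\in\F_{q^2}$ satisfy $\theta^2=\eta$. Let $K$ be the multiplicative group $\F_{q^2}^*$. Its order is coprime to $3$, so $\Z_3\times K$ is cyclic. We use the variant $D=\{1+x\theta:x\in\F_q^*\}$ of Bose's Sidon set \cite{Bose}. It is a Sidon set because
$$(1+x\theta)(1+y\theta)=1+\eta xy+(x+y)\theta$$
determines $x+y$ and $xy$.

Suppose that $(1+x\theta)(1+y\theta)(1+w\theta)=1$ with $x,y,w\in\F_q^*$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $x,y,w$, and note that $e_3\ne0$. Expanding the product gives $e_2=0$ and $e_1=-\eta e_3$. Hence $x,y,w$ are the roots of $X^3+\eta e_3X^2-e_3$, and their inverses all satisfy $v^3-\eta v=1/e_3$. The map $v\mapsto v^3-\eta v$ is additive on $\F_q$, and its kernel is trivial because $\eta$ is a nonsquare. Therefore $x=y=w$. Then $e_1=3x=0$ and so $e_3=0$, a contradiction.
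\end{proof}

For the sharpness of Theorem \ref{thm:main} we use the coset graphs of the $\Z_4$-linear Preparata codes of Hammons, Kumar, Calderbank, Sloane and Sol\'e \cite{HKCSS}. We verify the properties that we need directly.

\begin{thm}\label{thm:preparata}
Let $q=2^m$, where $m$ is an odd positive integer.
\begin{enumerate}
\item There is a bipartite undirected abelian Cayley graph of order $n=4q^2$ with cop number $q+1=\frac12\sqrt n+1$.
\item There is a centrally symmetric abelian Cayley digraph of order $n=2q^2$ with cop number at least $q=\sqrt{n/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K$ be the abelian group on $\F_q\times\F_q$ with the operation
$$(u,v)+(u',v')=(u+u',\,v+v'+uu'),$$
in which $-(u,v)=(u,v+u^2)$. Write $[x]=(x,0)$. For $x,y\in\F_q$ and $u=x+y$, we have
$$[x]+[y]=(u,xy),\qquad -[x]-[y]=(u,xy+u^2),\qquad [x]-[y]=(u,uy).$$
Let $G=\Z_4\times K$, let $S=\{\pm(1,[x]):x\in\F_q\}$, and let $M=S\cup\{0\}$, so that $|M|=2q+1$. We claim that each $k\ne0$ has at most two ordered representations as a sum of two elements of $M$.

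If $k$ has odd first coordinate, then one summand is $0$ and the claim is clear. If $k$ has first coordinate $0$, the summands are $(1,[x])$ and $-(1,[y])$ with $x\ne y$. Here $u\ne0$, so $(u,uy)$ determines $x$ and $y$.

If $k$ has first coordinate $2$, the summands are either $(1,[x])$ and $(1,[y])$, or $-(1,[x'])$ and $-(1,[y'])$. Within each type, $k$ determines the summands up to order. Suppose that both types occur. Then $x+y=x'+y'=u$ and $xy=x'y'+u^2$, which gives
$$(x+x')^2+u(x+x')+u^2=0.$$
Since $m$ is odd, $X^2+X+1$ has no root in $\F_q$. Hence $u=0$ and $x=y=x'=y'$, so each type gives only one ordered representation. This proves the claim.

Let $H$ be the subgroup of elements with even first coordinate, which has order $2q^2$. By the claim, $|S+S|\ge1+q(2q-1)>\frac12|H|$. Thus $S+S$ generates $H$, and $S$ generates $G$. The graph $\cay(G,S)$ is bipartite with even subgroup $H$, and (1) follows from \eqref{eq:exact}.

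For (2), fix $a\in S$. The set $S-a$ is a centrally symmetric moveset of $H$ with $2q$ elements, and $|(S-a)\cap(S-a+k)|\le2$ for every $k\ne0$. Lemma \ref{lem:evade} completes the proof.
\end{proof}

By Theorems \ref{thm:main} and \ref{thm:preparata}, for every sufficiently large power $n$ of $16$, the largest cop number of a bipartite abelian Cayley graph of order $n$ is exactly $\frac12\sqrt n+1$.

\section{Undirected graphs with cop number close to $\sqrt{n/2}$}\label{sec:stability}

Let $\kappa$ be the limit superior of $c(\Gamma)/\sqrt{|V(\Gamma)|}$ over connected undirected abelian Cayley graphs $\Gamma$, as their order tends to infinity. Theorems \ref{thm:main} and \ref{thm:counter} give
$$\frac1{\sqrt3}\le\kappa\le\frac1{\sqrt2}.$$
In this section we show that equality on the right is equivalent to a statement about packings, in which the game no longer appears.

\begin{defn}
A set $B\subseteq G\setminus\{0\}$ is \emph{thin} if $B=-B$ and $|B\cap((B\cup\{0\})+k)|\le2$ for every $k\ne0$.
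\end{defn}

Summing over $k$ shows that a thin set satisfies $|B|^2\le2(|G|-1)$.

\begin{thm}\label{thm:stability}
Let $0<\eps<10^{-4}$, and let $n$ be sufficiently large in terms of $\eps$. If an undirected abelian Cayley graph $\cay(G,S)$ of order $n$ has cop number at least $(1-\eps)\sqrt{n/2}$, then $S$ contains a thin set of size at least $(1-72\eps)\sqrt{2n}$.
\end{thm}

\begin{proof}
We use the general case of Definition \ref{def:cases} with $M=S\cup\{0\}$. Since $f(G,M)\ge(1-\eps)\rho>0.9999\rho$, Propositions \ref{prop:large} and \ref{prop:small} show that \eqref{eq:small} holds. For large $n$, its first inequality gives
$$s-\nu-1\ge2(1-\eps)\rho-3\ge2(1-1.1\eps)\rho,$$
and in particular $s\ge1.99\rho$. Its second inequality then gives
$$\frac{4\nu s}{25}\le4\rho^2-4(1-1.1\eps)^2\rho^2\le8.8\eps\rho^2,$$
so $\nu\le28\eps\rho$. Let $U$ be the union of $\nu$ disjoint triples, and let $B=S\setminus(U\cup-U)$. Every triple meets $U$, so $B$ contains no triple and is therefore thin. Finally,
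$$|B|\ge(s-\nu-1)-5\nu\ge2(1-72\eps)\rho.\qedhere$$
\end{proof}

\begin{coro}\label{cor:kappa}
We have $\kappa=1/\sqrt2$ if and only if there is a sequence of abelian groups $G$, with orders tending to infinity, containing thin sets of size $(1-o(1))\sqrt{2|G|}$.
\end{coro}

\begin{proof}
If $\kappa=1/\sqrt2$, then Theorem \ref{thm:stability} provides the thin sets. Conversely, if $B\subseteq G$ is thin, then $\cay(\langle B\rangle,B)$ has between $|B|$ and $|G|$ vertices, and its cop number is at least $\frac12|B|$ by Lemma \ref{lem:evade}.
\end{proof}

\section{Further directions}\label{sec:further}

The main problem that we leave open is the value of $\kappa$.

\begin{ques}
Does every connected undirected abelian Cayley graph of order $n$ have cop number at most $(1+o(1))\sqrt{n/3}$?
\end{ques}

Any improvement on $\kappa\le1/\sqrt2$ faces two obstacles. First, by Theorem \ref{thm:preparata}(2), it must distinguish the condition $M=-M$ from the condition $M=z-M$, which the guarding strategy does not do. Second, consider a binary linear code of length $\ell$, redundancy $r$ and minimum distance at least five. The columns of a parity-check matrix form a thin generating set of $\F_2^r$, so Lemma \ref{lem:evade} gives $\ell\le(2\kappa+o(1))2^{r/2}$. The sphere-packing bound is $\ell\le\sqrt2\cdot2^{r/2}$, and to our knowledge its constant $\sqrt2$ has not been improved. This is the long-standing problem of the largest Sidon set in $\F_2^r$; see \cite{CP}.

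Our second question concerns small groups. The threshold $n_0$ in Theorem \ref{thm:main} depends on Theorem \ref{thm:kahn}, and we have not estimated it. For all $n$, the explicit bound that we obtain is $\sqrt{2n/e}+\frac32$.

\begin{ques}
Do the two bounds of Theorem \ref{thm:main} hold for every $n$?
\end{ques}

\end{document}
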